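\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{df}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\def\PP{\mathbf{P}}
\def\OO{\mathcal{O}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cL{\mathcal{L}}
\def\cW{\mathcal{W}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title{Adjoint curves and the Brill-Noether Theorem over the ground field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that both halves of the pointed Brill-Noether Theorem can be realized over $\mathbb Q$. Every smooth Du Val curve of genus $g$ on a surface of index larger than $g$ is Brill-Noether general as a pointed curve, in any characteristic. On a general Du Val surface in characteristic zero, the universal Brill-Noether varieties are unirational over the ground field. Hence each type of linear series that exists on a general pointed curve occurs, defined over $\mathbb Q$, on a Brill-Noether-Petri general curve over $\mathbb Q$. We also write down $k$-gonal curves of every large genus, over a finite field independent of the genus, whose Brill-Noether loci have the same dimensions as those of a general $k$-gonal curve.
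\end{abstract}

\maketitle

The Brill-Noether Theorem has an existence half and a non-existence half. Let $[C,p]$ be a smooth pointed curve of genus $g$ and let $\alpha:0\leq \alpha_0\leq\ldots\leq\alpha_r\leq d-r$ be a Schubert index. We write $G^r_d(C,p,\alpha)$ for the variety of linear series of type $\mathfrak g^r_d$ with ramification at least $\alpha$ at $p$. Each of its components has dimension at least
$$\rho(g,r,d,\alpha):=\rho(g,r,d)-\sum_{i=0}^r\alpha_i,\quad\mbox{where}\quad \rho(g,r,d):=g-(r+1)(g-d+r).$$
We call $[C,p]$ \emph{Brill-Noether general} if all these varieties are empty or have exactly this dimension. Extending \cite{GH}, Eisenbud and Harris showed in \cite{EH} Theorem 1.1 and Proposition 1.2 that a general pointed curve has this property, and that on such a curve $G^r_d(C,p,\alpha)$ is nonempty precisely when
\begin{equation}\label{exist}
\sum_{i=0}^r\max\{\alpha_i+g-d+r,0\}\leq g.
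\end{equation}

Curves over $\mathbb Q$ satisfying the non-existence half were found by Arbarello, Bruno, Farkas and Sacc\`a \cite{ABFS}, and in the pointed case by Farkas and Tarasca \cite{FT}. Two questions remain. The examples of \cite{FT} are general members of a linear system, so one would like to know \emph{which} members work. Moreover, the special linear series on these curves are only known to exist over $\overline{\mathbb Q}$. For instance, for even $g$ the minimal pencils form a finite scheme whose length grows exponentially with $g$, and there is no evident reason for it to have a rational point. One would like to have the \emph{linear series} over $\mathbb Q$ as well. This paper answers both questions.

\vskip 4pt

Let $K$ be a field, let $J\subset \PP^2_K$ be a geometrically integral cubic, and let $S$ be the blow-up of $\PP^2$ at nine distinct smooth points $p_1,\ldots,p_9\in J(K)$. We denote the exceptional curves by $E_1,\ldots,E_9$, the class of a line by $h$, and the strict transform of the cubic again by $J$. Then $\omega_S=\OO_S(-J)$, and $\eta:=\OO_J(J)$ has degree zero. The order $k\leq\infty$ of $\eta$ is the \emph{index} of $S$. For $g\geq 1$, a \emph{Du Val curve} of genus $g$ is a smooth geometrically connected member $C$ of
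$$L_g:=|gJ+E_9|=\bigl|3gh-gE_1-\cdots-gE_8-(g-1)E_9\bigr|.$$
It meets $J$ transversally at a single point $p$, which we take as the marked point.

\begin{thm}\label{every}
Let $[C,p]$ be any Du Val curve of genus $g$, over a field of arbitrary characteristic. Then $[C,p]$ is Brill-Noether general if and only if $k>g$.
\end{thm}

Nothing else is assumed about the nine points, and the cubic may be singular. For example, one can take the points $p_i=(i,i^3)$ on the cuspidal cubic $y=x^3$ over $\mathbb Q$.

\vskip 4pt

Following \cite{ABFS}, we call $S$ \emph{general} if $J$ meets every other irreducible curve on $S_{\overline K}$. The surface in the example above is general, see Remark \ref{cusp}. Let $U_g\subset L_g$ be the open set of Du Val curves, and let $\cG^r_d(\alpha)\rightarrow U_g$ be the relative Brill-Noether variety with fibres $G^r_d(C,p,\alpha)$, taken with its reduced structure.

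\begin{thm}\label{unirat}
Assume that $K$ has characteristic zero and that $S$ is general. Whenever (\ref{exist}) holds, $\cG^r_d(\alpha)$ is geometrically irreducible and unirational over $K$. In particular, its $K$-points are Zariski dense.
\end{thm}

\begin{cor}\label{overQ}
Let $g\geq 1$, $r$, $d$ and $\alpha$ satisfy (\ref{exist}). Then there is a Brill-Noether general pointed curve $[C,p]$ over $\mathbb Q$, satisfying the Petri Theorem, for which $G^r_d(C,p,\alpha)$ has a rational point. In particular, whenever $\rho(g,r,d)\geq 0$, some Brill-Noether-Petri general curve of genus $g$ over $\mathbb Q$ carries a $\mathfrak g^r_d$ defined over $\mathbb Q$.
\end{cor}

For a general member of $L_g$ on a general complex surface with $J$ smooth, Theorem \ref{every} is \cite{FT} Theorem 1, which is proved by degeneration. The same paper shows that pencils of Du Val curves avoid the divisorial components of the pointed Brill-Noether loci. For unpointed curves, the Brill-Noether Theorem for all irreducible nodal members is in \cite{ABFS}, and Arbarello \cite{Ar} showed that on Halphen surfaces of finite index the Clifford index is constant among smooth members. We know of no earlier result along the lines of Corollary \ref{overQ} in arbitrary genus.

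Theorems \ref{every} and \ref{unirat} come from a single construction. A line bundle on $[C,p]$ determines a partition $\lambda$. We trade the line bundle for a sheaf on an adjoint curve in $|C+K_S|=L_{g-1}$, whose partition has one box fewer. Since adjunction terminates after $g$ steps, $\lambda$ has at most $g$ boxes. Running the construction backwards involves only choices in vector spaces, and this gives unirationality. The idea of modifying a special line bundle on an ambient surface goes back to Lazarsfeld \cite{La}, see also \cite{Ba}. The step used here is a form of classical linkage, and resembles a Darboux transformation.

\subsection{General $k$-gonal curves over a fixed finite field}
For $d\leq g-1$, set
$$\rho_k(g,r,d):=\max_{0\leq t\leq r}\bigl\{\rho(g,r-t,d)-tk\bigr\}.$$
A general complex curve of genus $g$ and gonality $k$ satisfies $\dim W^r_d(C)=\rho_k(g,r,d)$, where a negative value means that the locus is empty. The upper bound is due to Pflueger \cite{Pf1} and the lower bound to Jensen and Ranganathan \cite{JR}. Farkas, Feyzbakhsh and Rojas \cite{FFR} obtained curves with this property over number fields, as general members of Du Val systems of index $k$. A statement about general members produces no examples over a prescribed finite field. The elliptic ruled surfaces of \cite{FT} do produce them.

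\begin{thm}\label{finite}
Let $k\geq 2$, and let $K$ be a finite field of characteristic $c\nmid k$ over which some elliptic curve has a rational point of order $k$. For every $g>\max\{c,2k\}$, equation (\ref{equation}) below defines a smooth curve $C$ over $K$ of genus $g$ and gonality $k$ such that
$$\dim W^r_d(C)=\rho_k(g,r,d)\quad\mbox{ for all } r\geq 0 \mbox{ and } d\leq g-1.$$
\end{thm}

Such a field exists for each $k$ and each prime $c\nmid k$. The proof restricts the theta divisor to translates of an elliptic curve in the Jacobian. This device comes from Krichever's work on elliptic solitons \cite{Kr}, and its link with Brill-Noether theory goes back to Treibich \cite{Tr}.

\vskip 4pt

Our results concern linear series only. They do not settle the even genus case of the Prym-Green Conjecture, whose odd genus case is the main application of these curves mentioned in \cite{FT}. Note also that the curve in Corollary \ref{overQ} depends on $r$, $d$ and $\alpha$.

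\section{Du Val curves and their adjoints}\label{sect1}

In this section $K$ is algebraically closed. For a sheaf $M$ on $S$ we write $M(n):=M\otimes\OO_S(nJ)$. A nontrivial line bundle of degree zero on $J$ has no cohomology. From the sequences
$$0\longrightarrow\OO_S(m-1)\longrightarrow\OO_S(m)\longrightarrow\eta^{m}\longrightarrow 0$$
and Serre duality, we obtain
\begin{equation}\label{vanish}
h^0(\OO_S(m))=1\ \mbox{ for }0\leq m<k,\qquad H^1(\OO_S(m))=0\ \mbox{ for } -k\leq m<k.
\end{equation}
If $k$ is finite, the same sequences give $h^0(\OO_S(k))=2$.

\begin{df}
Let $M$ be a coherent sheaf on $S$ with $\Tor_1(M,\OO_J)=0$. We say that $M$ is of \emph{type $0$} if $M_{|J}$ is the structure sheaf of a smooth point of $J$, and of \emph{type $1$} if $M_{|J}$ is a line bundle of degree one. In both cases $h^0(M(n)_{|J})=1$ for all $n$, and we set
$$P(M):=\bigl\{n\in\mathbb Z: \mbox{ the restriction } H^0(M(n))\rightarrow H^0(M(n)_{|J}) \mbox{ is nonzero}\bigr\}.$$
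\end{df}

By Nakayama's Lemma, a sheaf of type $1$ is invertible near $J$. A sheaf $M$ of type $0$ vanishes at the generic point of $J$, so it is a torsion sheaf and $c_1(M)$ is effective. The next two lemmas pass between the two types.

\begin{lem}\label{quot}
Let $I$ be of type $1$, and let $u\in H^0(I(b))$ have nonzero restriction to $J$. Then $u$ gives an exact sequence
\begin{equation}\label{ext}
0\longrightarrow\OO_S(-b)\stackrel{u}\longrightarrow I\longrightarrow M\longrightarrow 0
\end{equation}
with $M$ of type $0$. One has $b\in P(I)$ and $b\notin P(M)$. If $0<|n-b|<k$, then $n\in P(I)$ if and only if $n\in P(M)$.
\end{lem}

\begin{proof}
The map $u$ is injective, since $I$ is invertible near $J$. Its restriction to $J$ is also injective, with cokernel the structure sheaf of a Cartier divisor of degree one. Hence $M$ is of type $0$.

Let $|n-b|<k$. By (\ref{vanish}), the map $H^0(I(n))\rightarrow H^0(M(n))$ is surjective. The map $H^0(I(n)_{|J})\rightarrow H^0(M(n)_{|J})$ between one-dimensional spaces has kernel $H^0(\eta^{n-b})$. It is therefore zero for $n=b$ and an isomorphism otherwise. All the assertions follow.
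\end{proof}

\begin{lem}\label{lift}
Let $M$ be of type $0$ and let $b\notin P(M)$. The extensions (\ref{ext}) with $I$ of type $1$ form the complement of a hyperplane in $\Ext^1(M,\OO_S(-b))\cong H^1(M(b-1))^{\vee}$. In each of them $u_{|J}\neq 0$.
\end{lem}

\begin{proof}
After twisting we may assume that $b=0$. Write $M_{|J}=\OO_x$. As $\Tor_1(M,\OO_J)=0$, every extension stays exact on $J$ and satisfies $\Tor_1(I,\OO_J)=0$. Restriction of extensions is the natural map
$$\Ext^1_S(M,\OO_S)\longrightarrow\Ext^1_S(M,\OO_J)=\Ext^1_J(\OO_x,\OO_J)\cong K,$$
and $I$ is of type $1$ exactly when its class has nonzero image. This map is surjective if and only if $\Ext^2(M,\OO_S(-1))\rightarrow\Ext^2(M,\OO_S)$ is injective. Since $\omega_S=\OO_S(-1)$, the Serre dual of the latter map is $H^0(M(-1))\rightarrow H^0(M)$. It is surjective because $0\notin P(M)$.
\end{proof}

An \emph{inversion} of a set $P\subset\mathbb Z$ is a pair of integers $a<b$ with $a\in P$ and $b\notin P$.

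\begin{prop}\label{adjoint}
Let $M$ be of type $0$, and let $\Omega$ be a set of at most $k$ consecutive integers. If $P(M)$ has exactly $m$ inversions contained in $\Omega$, then $c_1(M)+mK_S$ is effective.
\end{prop}

\begin{proof}
We use induction on $m$, the case $m=0$ being clear. If $m>0$, there are $a,a+1\in\Omega$ with $a\in P(M)$ and $a+1\notin P(M)$. Lemma \ref{lift} with $b=a+1$ produces a sheaf $I$ of type $1$, and $a\in P(I)$ by Lemma \ref{quot}. Choosing a section of $I(a)$ that does not vanish on $J$, we obtain exact sequences
\begin{equation}\label{link}
0\rightarrow\OO_S(-a-1)\rightarrow I\rightarrow M\rightarrow 0\quad\mbox{ and }\quad 0\rightarrow\OO_S(-a)\rightarrow I\rightarrow M'\rightarrow 0.
\end{equation}
The sheaf $M'$ is of type $0$ and $c_1(M')=c_1(M)-J=c_1(M)+K_S$. We apply Lemma \ref{quot} to both sequences. It shows that $P(M')\cap\Omega$ is obtained from $P(M)\cap\Omega$ by replacing $a$ with $a+1$. Thus $P(M')$ has $m-1$ inversions in $\Omega$, and the inductive hypothesis applies.
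\end{proof}

\vskip 3pt

We now translate this into Brill-Noether theory. Let $[C,p]$ be any smooth pointed curve of genus $g$ and let $L\in\Pic^{g-1}(C)$. We write
$$P(L)=\{n_1<n_2<\cdots\}:=\bigl\{n: h^0(L(np))>h^0(L((n-1)p))\bigr\}.$$
For a Du Val curve this agrees with the previous definition. By Riemann-Roch, $n_i=i$ for large $i$. Hence the numbers $\lambda_i:=i-n_i$ form a partition $\lambda(L)$, called the Weierstrass partition in \cite{Pf2}. Since $\lambda_i$ counts the integers larger than $n_i$ that are not in $P(L)$, the size $|\lambda(L)|$ is the number of inversions of $P(L)$. The sets
$$Z_j:=\bigl\{L\in\Pic^{g-1}(C):|\lambda(L)|\geq j\bigr\}$$
are closed, by semicontinuity. The following is a pointed variant of the principle of \cite{FHL}.

\begin{lem}\label{ample}
If $Z_{g+1}=\emptyset$, then $\dim Z_j\leq g-j$ for $0\leq j\leq g$.
\end{lem}

\begin{proof}
Let $\cL$ be the Poincar\'e bundle on $C\times\Pic^{g-1}(C)$ that is trivial along $p$, and let $\nu$ be the second projection. Set
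$$\cE:=\nu_*\cL(gp)\quad\mbox{ and }\quad\cF:=\nu_*\bigl(\cL(gp)/\cL(-gp)\bigr).$$
Then $\cE$ is a subbundle of $\cF$ of rank $g$. The bundle $\cF$ is filtered by the pole order $n\in\{-g+1,\ldots,g\}$, and the quotients are trivial line bundles. The theta divisor is the degeneracy locus of $\cE\rightarrow\nu_*(\cL(gp)/\cL)$, so $\det\cE^{\vee}\cong\OO(\Theta)$ is ample.

We filter $\bigwedge^g\cF$ by total pole order. Each graded piece is a direct sum of trivial line bundles, indexed by the sets $Q$ of $g$ pole orders with the given sum. At a point $L$, the line $\det\cE_L$ has total order
$$n_1+\cdots+n_g=\binom{g+1}{2}-|\lambda(L)|,$$
and its leading term spans the summand indexed by $\{n_1,\ldots,n_g\}$.

Let $Z$ be a reduced irreducible component of $Z_j$ not contained in $Z_{j+1}$. Projecting $\det \cE_{|Z}$ to the graded piece of order $\binom{g+1}{2}-j$ gives sections $s_Q$ of $\OO_Z(\Theta)$. All of them vanish on $Z\cap Z_{j+1}$, and at any other point of $Z$ exactly one of them is nonzero. Since $Z$ is irreducible, only one $s_Q$ is not identically zero. Thus $Z\cap Z_{j+1}$ is the zero locus of a section of an ample line bundle. If $\dim Z>0$, this locus is nonempty of dimension $\dim Z-1$. We conclude by descending induction on $j$.
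\end{proof}

To treat incomplete series, we stratify $G^r_d(C,p,\alpha)$. For $\ell=(A,V)$, write $A=L((d-g+1)p)$ and $\lambda=\lambda(L)$. Viewed as rational sections of $L$, the elements of $V$ have pole orders $n_{j_1}<\cdots<n_{j_{r+1}}$ at $p$, for a set of indices $\mathbf j=\{j_1<\cdots<j_{r+1}\}$. The ramification sequence $\alpha^{\ell}$ of $\ell$ at $p$ is determined by
\begin{equation}\label{ram}
\alpha^{\ell}_{r+1-i}+g-d+r=i-n_{j_i}=\lambda_{j_i}-(j_i-i),\qquad i=1,\ldots,r+1.
\end{equation}
Let $G_{\lambda,\mathbf j}$ be the locus of series with given $\lambda$ and $\mathbf j$. For fixed $L$, the possible subspaces $V$ form a Schubert cell of dimension $\sum_i(j_i-i)$. If $Z_{g+1}=\emptyset$, then Lemma \ref{ample} and (\ref{ram}) give
\begin{equation}\label{strata}
\dim G_{\lambda,\mathbf j}\leq g-|\lambda|+\sum_{i=1}^{r+1}(j_i-i)=\rho(g,r,d,\alpha^{\ell})-\sum_{j\notin\mathbf j}\lambda_j\leq\rho(g,r,d,\alpha).
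\end{equation}

\begin{proof}[Proof of Theorem \ref{every}]
Since $\OO_S(-E_9)$ has no cohomology, the exact sequence
$$0\longrightarrow\OO_S(-E_9)\longrightarrow\OO_S(g)\longrightarrow\OO_C(gp)\longrightarrow 0$$
gives $h^0(\OO_C(gp))=h^0(\OO_S(g))$. If $k\leq g$, this number is at least $2$. Then $C$ carries a $\mathfrak g^1_g$ with ramification at least $(0,g-1)$ at $p$. The corresponding expected dimension is $-1$, so $[C,p]$ is not Brill-Noether general.

Assume now that $k>g$. Then $h^0(\OO_C(gp))=1$, that is, $H^0(\omega_C(-gp))=0$. Let $L\in\Pic^{g-1}(C)$ and let $a<b$ be an inversion of $P(L)$. Both $L(ap)$ and $\omega_C\otimes L^{\vee}(-(b-1)p)$ have nonzero sections. Their product is a nonzero section of $\omega_C(-(b-a-1)p)$, hence $b-a\leq g$.

Taking $a$ minimal and $b$ maximal, we see that all inversions of $P(L)$ lie in a set of $g+1\leq k$ consecutive integers. Regarded as a sheaf on $S$, the bundle $L$ is of type $0$ with first Chern class $C$. By Proposition \ref{adjoint}, the class
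$$C+|\lambda(L)|\,K_S=\bigl(g-|\lambda(L)|\bigr)J+E_9$$
is effective. Intersecting with $h$ gives $|\lambda(L)|\leq g$. Thus $Z_{g+1}=\emptyset$, and (\ref{strata}) finishes the proof.
\end{proof}

\section{Linear series defined over the ground field}\label{sect2}

Throughout this section $K$ has characteristic zero and $S$ is general. Then $k=\infty$, since otherwise the pencil $|kJ|$ would contain curves disjoint from $J$. A member of $L_g$ that does not contain $J$ has intersection number one with $J$, and each of its components meets $J$. It is therefore geometrically integral, and smooth at its point on $J$.

Restricting repeatedly to $J$, we find that $\OO_S(mJ+E_9)$ has $m+1$ sections and no higher cohomology for $m\geq-1$. Hence $\dim L_g=g$, and $L_g$ has a single base point $p\in J(K)$ on $J$. Any other base point would lie on $E_9$. For $g\geq 1$ there is none, since by (\ref{vanish}) the system $L_g$ cuts out the complete system $|\OO_{\PP^1}(g-1)|$ on $E_9$. By Bertini's Theorem, $U_g\neq\emptyset$.

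\begin{rem}\label{cusp}
The points $p_i=(i,i^3)$ on $y=x^3$ give a general surface over $\mathbb Q$. Indeed, suppose that $D\equiv dh-\sum\nu_iE_i$ is an irreducible curve disjoint from $J$. The group law of the cubic is addition of $x$-coordinates, so $\sum i\nu_i=0$. The lattice $J^{\perp}/\mathbb ZJ$ is the negative definite $E_8$ lattice, and $D^2\geq-2$ by adjunction. Hence $D$ is congruent modulo $J$ to one of the classes
$$0,\qquad E_i-E_j,\qquad \pm(h-E_i-E_j-E_l),$$
with distinct indices. In the first case $\sum i\nu_i$ is a nonzero multiple of $45$. In the other cases it is not divisible by $45$. Both are impossible.
\end{rem}

The adjoint curves occurring in (\ref{link}) may be singular, so we enlarge the class of objects considered.

\begin{df}
A \emph{Du Val sheaf of genus $g\geq 0$} is a torsion-free sheaf $M$ of rank one with $\chi(M)=0$, on a member of $L_g$ that does not contain $J$.
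\end{df}

Such a sheaf is of type $0$, and $P(M)$ determines a partition $\lambda(M)$ as before. This class is compatible with the two constructions of Section \ref{sect1}.

First, if $M$ is a Du Val sheaf and $I$ is as in Lemma \ref{lift}, then $I$ is torsion-free. Indeed, its torsion subsheaf injects into $M$ and vanishes near $J$. Since $\chi(\OO_S(m))=1$ for all $m$, we have $\chi(I)=1$.

Conversely, suppose that in Lemma \ref{quot} the sheaf $I$ is torsion-free with $\chi(I)=1$, and that $c_1(M)=gJ+E_9$. By (\ref{ext}), the sheaf $M$ has positive depth at every closed point of its support, so it is pure. Its Fitting support is a member of $L_g$ not containing $J$, hence is integral. Therefore $M$ is a Du Val sheaf.

\begin{prop}\label{family}
Let $\lambda$ be a partition with $|\lambda|\leq g$. There is a smooth geometrically irreducible variety $T_{g,\lambda}$, unirational over $K$, carrying a flat family of Du Val sheaves of genus $g$ with partition $\lambda$, in which every such sheaf on $S_{\overline K}$ occurs.
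\end{prop}

\begin{proof}
We use induction on $|\lambda|$. Suppose first that $\lambda$ is empty, which means that $H^0(M)=0$. Lemma \ref{lift} with $b=0$ presents $M$ as $I/\OO_S$, where $I=\mathcal I_Z(gJ+E_9)$ for a finite subscheme $Z\subset S\setminus J$. Since $\chi(I)=1$, the length of $Z$ is $g$. Moreover, $H^0(I(-1))=0$.

Conversely, let $Z\subset S\setminus J$ have length $g$, and suppose that $I=\mathcal I_Z(gJ+E_9)$ satisfies $H^0(I(-1))=0$. As $\chi(I(-1))=0$ and $H^2(I(-1))=0$, we obtain $H^0(I)\cong H^0(I_{|J})$. The quotient of $I$ by its unique section is then a Du Val sheaf without sections. We let $T_{g,\emptyset}$ be the open set of such $Z$ in $\mathrm{Hilb}^g(S\setminus J)$. It is nonempty, because $\OO_S((g-1)J+E_9)$ has $g$ sections. It is smooth and geometrically irreducible by \cite{Fo}, and it is dominated by an open subset of $S^g$.

\vskip 3pt

Now suppose that $\lambda$ is nonempty, and let $P\subset\mathbb Z$ be the corresponding set. Choose $a\in P$ with $a+1\notin P$. Let $P'$ be obtained by replacing $a$ with $a+1$, and let $\lambda'$ be its partition, so that $|\lambda'|=|\lambda|-1$. We construct $T_{g,\lambda}$ from $T_{g-1,\lambda'}$ in two steps.

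For the sheaves $M'$ parametrized by $T_{g-1,\lambda'}$, all the numbers $h^i(M'(n))$ are determined by $P'$. Hence the spaces $\Ext^1(M',\OO_S(-a))$ form a vector bundle. Since $\mathrm{Hom}(M',\OO_S(-a))=0$, its total space carries a universal extension. As $a\notin P'$, Lemma \ref{lift} shows that the extensions $I$ of type $1$ form a dense open subset $T'$. By Lemma \ref{quot}, they satisfy
$$P(I)=P'\cup\{a\}=P\cup\{a+1\}.$$

By (\ref{vanish}), the number $h^0(I(a+1))=1+h^0(M'(a+1))$ is constant on $T'$. So the spaces $H^0(I(a+1))$ form a vector bundle over $T'$. Let $T_{g,\lambda}$ be the open set of sections with nonzero restriction to $J$. It is nonempty, because $a+1\in P(I)$. By Lemma \ref{quot}, the cokernels of these sections form a flat family of Du Val sheaves $M$ of genus $g$ with $P(M)=P$.

The sequences (\ref{link}) show that every Du Val sheaf with partition $\lambda$ arises in this way. Both steps are defined over $K$ and pass to a dense open subset of a vector bundle. They therefore preserve smoothness, geometric irreducibility and unirationality.
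\end{proof}

\begin{proof}[Proof of Theorem \ref{unirat}]
Let $\cW^{\lambda}$ be the reduced, locally closed subset of the relative Picard variety over $U_g$ consisting of the pairs $(C,L)$ with $\lambda(L)=\lambda$. If it is nonempty, it is the image of the open subset of $T_{g,\lambda}$ over which the support is smooth. So $\cW^{\lambda}$ is geometrically irreducible and unirational over $K$.

The strata $G_{\lambda,\mathbf j}$ fit together to form finitely many strata $\cG_{\lambda,\mathbf j}$ of $\cG^r_d(\alpha)$. The section $p$ provides a Poincar\'e bundle over $K$, and the numbers $h^0(L(np))$ are constant on $\cW^{\lambda}$. Hence $\cG_{\lambda,\mathbf j}$ is a Zariski locally trivial bundle of Schubert cells over $\cW^{\lambda}$. Each nonempty stratum is therefore geometrically irreducible and unirational over $K$. It remains to show that one stratum is dense.

Under condition (\ref{exist}), the variety $G^r_d(C,p,\alpha)$ is nonempty for a general pointed curve, hence by properness for every smooth pointed curve. Thus $\cG^r_d(\alpha)\rightarrow U_g$ is surjective. By the determinantal description, every component of $\cG^r_d(\alpha)$ has dimension at least $g+\rho(g,r,d,\alpha)$.

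By (\ref{strata}), a stratum can have this dimension only if $\alpha^{\ell}=\alpha$ and $\lambda_j=0$ for all $j\notin\mathbf j$. In that case, if $\lambda$ has $t$ nonzero parts, then $j_i=i$ for $i\leq t$ and $\lambda_{j_i}=0$ for $i>t$. Setting $\mu_i:=\alpha_{r+1-i}+g-d+r$, we deduce from (\ref{ram}) that
$$\lambda_i=\max\{\mu_i,0\}\quad\mbox{ and }\quad j_i=i-\min\{\mu_i,0\},\qquad i=1,\ldots,r+1.$$
So there is only one such stratum, and it is dense.
\end{proof}

\begin{proof}[Proof of Corollary \ref{overQ}]
In \cite{ABFS} it is shown that nine explicit rational points on the curve $y^2=x^3+17$ give a general surface $S$, and that a general member of $L_g$ on it satisfies the Petri Theorem. The preimage of these members in $\cG^r_d(\alpha)$ is open and nonempty, so it contains a rational point by Theorem \ref{unirat}. The underlying pointed curve is Brill-Noether general by Theorem \ref{every}. Since $C$ has a rational point, the line bundle and the space of sections are both defined over $\mathbb Q$.
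\end{proof}

\section{General $k$-gonal curves via elliptic ruled surfaces}\label{sect3}

We now let $J$ be an elliptic curve over $K$ with origin $x_0$, and we fix $\eta\in\Pic^0(J)(K)$ of finite order $k\geq 2$. The surface $\phi:Y:=\PP(\OO_J\oplus\eta)\rightarrow J$ has disjoint sections $J_0$ and $J_1$ with $J_0-J_1\equiv\phi^*\eta$. Let $f_x$ denote the fibre over $x\in J$. These are the surfaces of \cite{FT} Section 2, except that $\eta$ is now torsion.

The class $gJ_0+f_{x_0}$ is ample. A smooth member $C$ of its linear system is therefore connected, and it has genus $g$ by adjunction. The projection $\pi:C\rightarrow J$ has degree $g$. Setting $p:=C\cap J_1$ and $q:=C\cap J_0$, we have
\begin{equation}\label{pq}
\pi^*\eta\cong\OO_C(q-p).
\end{equation}
In particular $kp\equiv kq$, so $C$ has a map of degree $k$ to $\PP^1$. In the next two statements $K$ is algebraically closed and $C$ is an arbitrary smooth member.

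\begin{lem}\label{semistable}
For every $L\in\Pic^{g-1}(C)$, the bundle $\pi_*L$ is semistable of degree zero.
\end{lem}

\begin{proof}
The degree of $\pi_*L$ equals $\chi(L)=0$. Suppose that the part $\cF^+$ of its Harder-Narasimhan filtration with positive slopes is nonzero. Choose $j\geq 0$ such that $\cF^+$ is contained in $\cE:=\pi_*L(-jp)$ but not in $\cE':=\pi_*L(-(j+1)p)$. Then $\cF^+$ is also the part of $\cE$ with positive slopes. Let $\cF\subset\cE$ be the part with nonnegative slopes. Since $\deg\cF>0\geq\deg\cE$, it is a proper subbundle.

The subsheaf $\cF^+\cap\cE'$ has colength one in $\cF^+$. Every nonzero quotient bundle of $\cF^+$ has degree at least one, so all quotient bundles of $\cF^+\cap\cE'$ have nonnegative degree. The sheaf $\cF':=\cF\cap\cE'$ is an extension of $\cF/\cF^+$ by $\cF^+\cap\cE'$, hence all its slopes are nonnegative as well.

By (\ref{pq}), there is a map
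$$\cE'\cong\pi_*L(-jp-q)\otimes\eta\hookrightarrow\cE\otimes\eta.$$
At the generic point of $J$ it is multiplication by a fibre coordinate $z$ of $Y$. All slopes of $(\cE/\cF)\otimes\eta$ are negative, so this map sends $\cF'$ into $\cF\otimes\eta$. The generic fibre of $\cF$ is thus a proper nonzero $K(J)$-subspace of a one-dimensional $K(C)$-vector space, and it is stable under $z$. This is impossible, as $K(C)=K(J)[z]$.
\end{proof}

\begin{prop}\label{upper}
One has $\dim W^r_d(C)\leq\rho_k(g,r,d)$ for all $r\geq 0$ and $d\leq g-1$.
\end{prop}

\begin{proof}
By Lemma \ref{semistable} and \cite{At}, each $\pi_*L$ is an iterated extension of $g$ line bundles of degree zero. The determinant of cohomology is multiplicative in exact sequences. Hence the pull-back of $\Theta$ under $\xi\mapsto L\otimes\pi^*\xi$ is an effective divisor $\vartheta(L)$ of degree $g$ on $\Pic^0(J)$, and
$$\mathrm{mult}_{\xi}\,\vartheta(L)\geq h^0(L\otimes\pi^*\xi).$$
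This defines a morphism $\vartheta:\Pic^{g-1}(C)\rightarrow\mathrm{Sym}^g\Pic^0(J)$. It is finite, since a curve contracted by $\vartheta$ would have a translate disjoint from $\Theta$. Consequently, for every effective divisor $D$, the locus $\{L:\vartheta(L)\geq D\}$ has dimension at most $g-\deg D$.

Set $e:=g-d\geq 1$. For $A\in W^r_d(C)$, put $L:=A((e-1)p)$. By (\ref{pq}),
$$L\otimes\pi^*\eta^b\cong A\bigl((e-1-b)p+bq\bigr).$$
For $0\leq i\leq r$, this bundle has at least $r+1-i$ sections whenever $-i\leq b\leq e-1+i$. Let $D_i$ be the reduced divisor formed by the points $\eta^b$ with $b$ in this range. Since $D_0\leq\cdots\leq D_r$, we obtain $\vartheta(L)\geq D_0+\cdots+D_r$. Therefore
\begin{equation}\label{bound}
\dim W^r_d(C)\leq g-\sum_{i=0}^r\min\{k,e+2i\}.
\end{equation}

Suppose that $e\leq k$, and let $t\leq r$ be the number of indices $i$ with $e+2i>k$. The right hand side of (\ref{bound}) equals
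$$g-(r+1-t)(e+r-t)-tk=\rho(g,r-t,d)-tk,$$
as required.

Suppose that $e>k$ and $W^r_d(C)\neq\emptyset$. Adding $e-k$ arbitrary points maps $W^r_d(C)$ into $W^r_{g-k}(C)$, which by (\ref{bound}) has dimension at most $g-(r+1)k<g$. Since $C$ generates its Jacobian, each added point raises the dimension by one. Thus
$$\dim W^r_d(C)\leq g-(r+1)k-(e-k)=\rho(g,0,d)-rk. \qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
We first exhibit a smooth member over $K$. For $0\leq i\leq g$, define $x_i\in J(K)$ by $\OO_J(x_i-x_0)\cong\eta^i$. Let $y_i$ be a section of $\OO_Y(gJ_0+f_{x_0})$, defined over $K$, with divisor $(g-i)J_0+iJ_1+f_{x_i}$. Note that $x_i=x_j$ exactly when $i\equiv j\bmod k$. Let $C$ be the curve
\begin{equation}\label{equation}
F:=y_0+y_g+\epsilon\, y_k+\epsilon'y_c=0,
\end{equation}
where $\epsilon=1$ if $c\mid g$ and $\epsilon=0$ otherwise, while $\epsilon'=1$ if $k\mid g$ and $\epsilon'=0$ otherwise.

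The curve $C$ contains neither $J_0$ nor $J_1$ and has intersection number one with each. It is therefore smooth along these sections. On their complement we can write locally $y_i=\theta_iz^i$, where $z$ is an invertible fibre coordinate and $\theta_i$ is a local equation of $x_i$. Then
$$z\,\partial_zF=g\,y_g+\epsilon k\,y_k.$$
This is a nonzero multiple of $y_j$, where $j=g$ if $c\nmid g$ and $j=k$ if $c\mid g$. So a singular point of $C$ must lie on $f_{x_j}$. Exactly one term of $F$ does not vanish on this fibre:
\begin{itemize}
\item the term $y_c$, if $k\mid g$;
\item the term $y_0$, if $k\nmid g$ and $c\nmid g$;
\item the term $y_g$, if $k\nmid g$ and $c\mid g$.
\end{itemize}
Hence $C$ meets $f_{x_j}$ only along $J_0\cup J_1$, and $C$ is smooth.

Proposition \ref{upper} gives $\dim W^r_d(C)\leq\rho_k(g,r,d)$. Since $g>2k$, we have $\rho_k(g,1,k-1)<0$, so the gonality of $C$ is $k$.

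For the opposite inequality, lift $J$ to the Witt ring of $K$. As $c\nmid k$, the point $\eta$ lifts to a point of order $k$, and equation (\ref{equation}) lifts with it. Thus $C$ is a specialization of a curve in characteristic zero with a map of degree $k$ to $\PP^1$, hence of a general $k$-gonal curve. The inequality $\dim W^r_d(C)\geq\rho_k(g,r,d)$ now follows from the theorem of \cite{JR} quoted in the Introduction and the semicontinuity of fibre dimension.
\end{proof}

\begin{thebibliography}{ABFS}

\bibitem[Ar]{Ar} E. Arbarello, \emph{A remark on du Val linear systems}, arXiv:2310.12930.

\bibitem[ABFS]{ABFS} E. Arbarello, A. Bruno, G. Farkas and G. Sacc\`a, \emph{Explicit Brill-Noether-Petri general curves}, Comment. Math. Helv. \textbf{91} (2016), 477--491.

\bibitem[At]{At} M. F. Atiyah, \emph{Vector bundles over an elliptic curve}, Proc. London Math. Soc. \textbf{7} (1957), 414--452.

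\bibitem[Ba]{Ba} A. Bayer, \emph{Wall-crossing implies Brill-Noether: applications of stability conditions on surfaces}, Proc. Sympos. Pure Math. \textbf{97.1} (2018), 3--27.

\bibitem[EH]{EH} D. Eisenbud and J. Harris, \emph{The Kodaira dimension of the moduli space of curves of genus $\geq 23$}, Invent. Math. \textbf{90} (1987), 359--387.

\bibitem[FFR]{FFR} G. Farkas, S. Feyzbakhsh and A. Rojas, \emph{Hurwitz-Brill-Noether theory via $K3$ surfaces and stability conditions}, arXiv:2505.19890.

\bibitem[FT]{FT} G. Farkas and N. Tarasca, \emph{Du Val curves and the pointed Brill-Noether Theorem}, arXiv:1606.02725.

\bibitem[Fo]{Fo} J. Fogarty, \emph{Algebraic families on an algebraic surface}, Amer. J. Math. \textbf{90} (1968), 511--521.

\bibitem[FHL]{FHL} W. Fulton, J. Harris and R. Lazarsfeld, \emph{Excess linear series on an algebraic curve}, Proc. Amer. Math. Soc. \textbf{92} (1984), 320--322.

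\bibitem[GH]{GH} P. Griffiths and J. Harris, \emph{On the variety of special linear systems on a general algebraic curve}, Duke Math. J. \textbf{47} (1980), 233--272.

\bibitem[JR]{JR} D. Jensen and D. Ranganathan, \emph{Brill-Noether theory for curves of a fixed gonality}, Forum Math. Pi \textbf{9} (2021), e1.

\bibitem[Kr]{Kr} I. Krichever, \emph{Elliptic solutions of the Kadomtsev-Petviashvili equation and integrable systems of particles}, Funct. Anal. Appl. \textbf{14} (1980), 282--290.

\bibitem[La]{La} R. Lazarsfeld, \emph{Brill-Noether-Petri without degenerations}, J. Differential Geom. \textbf{23} (1986), 299--307.

\bibitem[Pf1]{Pf1} N. Pflueger, \emph{Brill-Noether varieties of $k$-gonal curves}, Adv. Math. \textbf{312} (2017), 46--63.

\bibitem[Pf2]{Pf2} N. Pflueger, \emph{Special divisors on marked chains of cycles}, J. Combin. Theory Ser. A \textbf{150} (2017), 182--207.

\bibitem[Tr]{Tr} A. Treibich, \emph{Rev\^etements tangentiels et condition de Brill-Noether}, C. R. Acad. Sci. Paris S\'er. I \textbf{316} (1993), 815--817.

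\end{thebibliography}

\end{document}
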